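\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{Relatively functionally countable subsets and the Cantor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A$ in a space $X$ is {\it relatively functionally countable} ({\it RFC}) when no continuous real function on $X$ takes uncountably many values on $A$. A.E.~Lipin showed that the class of Tychonoff spaces without uncountable RFC subsets is closed under countable products. He derived this from the following theorem: if $Q$ is a countable subset of a Tychonoff space $X$, then some continuous map $X^\omega \to \mathbb{R}^2$ is one-to-one on $Q^\omega$.

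We give a short proof of both results, in which the map is the sum of a single series built from the Cantor function. The same construction answers the two questions left open in Lipin's paper.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Our subject goes back to a problem about the Hilbert cube.

\begin{question}[A.V.~Osipov]
\label{Q}
Can an uncountable subset of $[0,1]^\omega$ have a countable image under each continuous function $[0,1]^\omega \to \mathbb{R}$?
\end{question}

According to \cite{lipin}, such sets were ruled out by Osipov and A.~Miller (unpublished) when $\mathfrak{b}>\omega_1$ or $\mathrm{cov}(\mathrm{meager})>\omega_1$, and by the user fedja and T.~Banakh \cite{mathoverflow} when CH fails. Lipin \cite{lipin} ruled them out in ZFC. We keep his terminology.

\begin{definition}[\cite{lipin}]
Let $X$ be a space. A set $A \subseteq X$ is {\it relatively functionally countable} ({\it RFC}) in $X$ if each continuous function $X \to \mathbb{R}$ takes only countably many values on $A$.
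\end{definition}

The main results of \cite{lipin} are Theorems \ref{plane} and \ref{product} below, and the difficulty lies in the first of them. Its proof in \cite{lipin}, the only one we know of, consists of two nested limit processes. They build planar trees of segments, neighborhoods that keep the branches apart, and maps into these trees.

We replace all of this with the one-line recursion (\ref{rec}) and the series (\ref{series}). Injectivity then follows from the triangle inequality. The picture behind the formulas is still Lipin's: small segments grow out of larger ones, and a free parameter is used to keep a countable set away from the branching points. What keeps the branches apart here is the classical observation, familiar from Liouville's argument, that distinct fractions with small denominators cannot be close.

Section \ref{A} contains the new proof, and Section \ref{B} derives the results on RFC sets. Section \ref{C}, which is not needed for either, answers Questions 4.3 and 4.4 of \cite{lipin}.

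\section{Preliminaries}

Our notation is as follows.

\begin{itemize}
\item Finite sets count as countable.

\item The plane $\mathbb{R}^2$ is identified with $\mathbb{C}$, and $i$ is the imaginary unit.

\item $K = C \cup (-C)$, where $C \subseteq [0,1]$ is the middle-thirds Cantor set. So $K$ is compact and has Lebesgue measure zero. The components of $[-1,1] \setminus K$ are called {\it gaps}.

\item $d(s)$ is the distance from $s$ to $K$. Since $0 \in K$, we have $d(s) \leq |s|$.

\item $\varphi : [-1,1] \to [-1,1]$ is the usual Cantor function on $[0,1]$, extended by $\varphi(-s) = -\varphi(s)$.
\end{itemize}

We need only the textbook properties of $\varphi$ (see, e.g., \cite{cantor}):
\begin{enumerate}
\item[(C1)] $\varphi$ is continuous and nondecreasing, $\varphi(1)=1$ and $\varphi(s/3) = \varphi(s)/2$;
\item[(C2)] each gap has length $3^{-m}$ for some integer $m \geq 1$, and on a gap of this length $\varphi$ takes a constant value belonging to $2^{-m}\mathbb{Z}$.
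\end{enumerate}
By (C1), $\varphi(3^{-m}) = 2^{-m}$ for all $m \in \omega$. Hence $\varphi(s) > 0$ for $s>0$, $\varphi(s)<0$ for $s<0$, and $|\varphi(s)| = \varphi(|s|)$.

\begin{proposition}
\label{gaps}
If $r,s \in [-1,1] \setminus K$ and $\varphi(r) \ne \varphi(s)$, then
$$|\varphi(r) - \varphi(s)| \geq \min\{\varphi(d(r)), \varphi(d(s))\}.$$
\end{proposition}
\begin{proof}
Let the gaps containing $r$ and $s$ have lengths $3^{-l}$ and $3^{-m}$, where, by symmetry, $l \leq m$. Both $\varphi(r)$ and $\varphi(s)$ lie in $2^{-m}\mathbb{Z}$, and $d(s) \leq 3^{-m}$. Therefore $|\varphi(r) - \varphi(s)| \geq 2^{-m} = \varphi(3^{-m}) \geq \varphi(d(s))$.
\end{proof}

\section{A series with values in the plane $\mathbb{R}^2$}
\label{A}

\begin{definition}
A family $\mathcal{U}$ of continuous functions from a space $Y$ to $[0,1]$ {\it distinguishes} a set $Z \subseteq Y$ if for any distinct $a,b \in Z$ some $u \in \mathcal{U}$ satisfies $\{u(a),u(b)\} = \{0,1\}$.
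\end{definition}

\begin{lemma}
\label{main}
Let a subset $Z$ of a space $Y$ be distinguished by a countable family $\mathcal{U}$, and let $u[Z]$ be countable for each $u \in \mathcal{U}$. Then some continuous map $f : Y \to \mathbb{R}^2$ is one-to-one on $Z$.
\end{lemma}

\begin{proof}
We may assume $\mathcal{U} \ne \emptyset$. Write $\mathcal{U} = \{u_n : n \in \omega\}$, allowing repetitions.

\smallskip

{\it Construction.} We define continuous functions $g_n : Y \to [-1,1]$ such that $g_n[Z]$ is countable and disjoint from $K$. Put
\begin{equation}
\label{rec}
g_0(y) = \frac12, \qquad g_{n+1}(y) = \frac{u_n(y) - t_n}{9}\, d(g_n(y)),
\end{equation}
where $t_n \in (0,1)$ is chosen outside the countably many null sets
\begin{equation}
\label{bad}
v - \frac{9}{d(s)}\, K, \qquad v \in u_n[Z],\ s \in g_n[Z].
\end{equation}
Here $d(s)>0$ because $g_n[Z]$ misses $K$. The choice of $t_n$ ensures that $g_{n+1}[Z]$ misses $K$ too, and this set is countable because $u_n[Z]$ and $g_n[Z]$ are.

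Let $w_n = \varphi \circ g_n$. From $|g_{n+1}(y)| \leq d(g_n(y))/9$, (C1) and $d(s) \leq |s|$ we get
\begin{equation}
\label{decay}
4\,|w_{n+1}(y)| \leq \varphi(d(g_n(y))) \leq |w_n(y)| \qquad \text{for all } y \in Y.
\end{equation}
So the series
\begin{equation}
\label{series}
f(y) = \sum_{n=0}^\infty i^n\, w_n(y)
\end{equation}
converges uniformly, and $f : Y \to \mathbb{C}$ is continuous.

\smallskip

{\it Injectivity.} Let $a,b \in Z$ be distinct, and pick $k$ with $\{u_k(a),u_k(b)\} = \{0,1\}$. As $0<t_k<1$, one of the numbers $g_{k+1}(a)$, $g_{k+1}(b)$ is positive and the other is negative. Thus $w_{k+1}(a) \ne w_{k+1}(b)$. Let $n$ be the least index with $w_n(a) \ne w_n(b)$, and put
$$\delta = w_n(a) - w_n(b), \quad \alpha = w_{n+1}(a), \quad \beta = w_{n+1}(b), \quad z = \delta + i(\alpha - \beta).$$
Note that $z \ne 0$. Proposition \ref{gaps}, applied to $g_n(a)$ and $g_n(b)$, and the first inequality of (\ref{decay}) give $|\delta| \geq 4\min\{|\alpha|,|\beta|\}$. Hence
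\begin{equation}
\label{key}
|\alpha| + |\beta| \leq |\alpha - \beta| + 2\min\{|\alpha|,|\beta|\} \leq |\alpha - \beta| + |\delta| \leq 2|z|.
\end{equation}
In the series for $f(a) - f(b)$ the terms with indices below $n$ vanish, and the next two add up to $i^n z$. Bounding the remaining terms by (\ref{decay}) and then using (\ref{key}), we obtain
\[
|f(a) - f(b)| \geq |z| - (|\alpha| + |\beta|)\sum_{j=1}^\infty 4^{-j} \geq |z| - \frac23\,|z| > 0. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8 and Corollary 3.9]{lipin}}]
\label{plane}
For each $n \in \omega$ let $Q_n$ be a countable subset of a Tychonoff space $X_n$. Then some continuous map $\prod_{n \in \omega} X_n \to \mathbb{R}^2$ is one-to-one on $\prod_{n \in \omega} Q_n$.

In particular, if $Q$ is a countable subset of a Tychonoff space $X$, then some continuous map $X^\omega \to \mathbb{R}^2$ is one-to-one on $Q^\omega$.
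\end{theorem}
\begin{proof}
For each $n$ and each pair of distinct points $p,q \in Q_n$ fix a continuous $h_{n,p,q} : X_n \to [0,1]$ sending $p$ to $0$ and $q$ to $1$. The countably many functions $x \mapsto h_{n,p,q}(x_n)$ distinguish $Z = \prod_{n \in \omega} Q_n$, and each of them takes countably many values on $Z$. Apply Lemma \ref{main}.
\end{proof}

The second dimension was used only in the last inequality of (\ref{key}) and in the claim $z \ne 0$: two consecutive terms of the series are perpendicular, so they cannot cancel. By \cite[Theorem 5.1]{lipin}, one dimension is not enough.

\section{RFC subsets of products and of metrizable spaces}
\label{B}

A continuous map sends RFC subsets of its domain to RFC subsets of its codomain. Also, an RFC subset of $\mathbb{R}^2$ is countable, since both of its projections are. The product theorem now follows just as in \cite{lipin}.

\begin{theorem}[{\cite[Theorem 4.1]{lipin}}]
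\label{product}
If none of the Tychonoff spaces $X_n$, $n \in \omega$, has an uncountable RFC subset, then neither does $\prod_{n \in \omega} X_n$.
\end{theorem}
\begin{proof}
Let $A$ be RFC in the product. Its projection $Q_n$ to $X_n$ is RFC, hence countable. As $A \subseteq \prod_{n \in \omega} Q_n$, Theorem \ref{plane} gives a continuous map $f$ from the product to $\mathbb{R}^2$ that is one-to-one on $A$. The set $f[A]$ is RFC in $\mathbb{R}^2$, so $|A| = |f[A]| \leq \omega$.
\end{proof}

Taking $X_n = [0,1]$ answers Question \ref{Q} in the negative. The case of metrizable spaces is treated in \cite{lipin} through powers of hedgehogs. We apply Lemma \ref{main} directly, by means of a standard observation.

\begin{proposition}
\label{metric}
In a metrizable space $X$, each set $A$ with $|A| \leq \mathfrak{c}$ is distinguished by a countable family.
\end{proposition}
\begin{proof}
Fix a metric on $X$ and a base $\bigcup_{n \in \omega} \mathcal{B}_n$ in which each $\mathcal{B}_n$ consists of pairwise disjoint sets \cite[Theorem 4.4.3]{engelking}. At most $\mathfrak{c}$ members of $\mathcal{B}_n$ meet $A$; label them with distinct real numbers. For an open interval $I$ with rational endpoints, let $U_{n,I}$ be the union of the members of $\mathcal{B}_n$ whose labels lie in $I$.

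Given distinct $a,b \in A$, take $n$ and $B \in \mathcal{B}_n$ with $a \in B$ and $b \notin B$. At most one member of $\mathcal{B}_n$ contains $b$, so for a short enough interval $I$ around the label of $B$ we have $a \in U_{n,I}$ and $b \notin U_{n,I}$. Therefore the functions
$$x \mapsto \min\{1,\ m \cdot \mathrm{dist}(x, X \setminus U_{n,I})\},$$
where $m \in \omega$ and $U_{n,I} \ne X$, distinguish $A$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.2]{lipin}}]
Metrizable spaces have no uncountable RFC subsets.
\end{corollary}
\begin{proof}
Otherwise some metrizable space has an RFC subset $A$ of size $\omega_1$. By Proposition \ref{metric} and Lemma \ref{main}, some continuous map $f$ of the space to $\mathbb{R}^2$ is one-to-one on $A$. This is impossible, as $f[A]$ is countable.
\end{proof}

\section{Beyond countability, or sets of size $\mathfrak{c}$}
\label{C}

Lipin asks whether, under $\neg\mathrm{CH}$, a metrizable space $X$ can have a subset $A$ such that $|f[A]| < |A| \leq \mathfrak{c}$ for all continuous $f : X \to \mathbb{R}$, and in particular whether this can happen for $X = [0,1]^\omega$ and $|A| = \mathfrak{c}$ \cite[Questions 4.4 and 4.3]{lipin}. We show that it cannot.

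In Lemma \ref{main}, the countability of the sets $u[Z]$ served only to find $t_n$ outside the sets (\ref{bad}). The next proposition does this under a weaker assumption. For translates of $C$ the corresponding fact is due to G.~Gruenhage. The method, which uses a perfect set meeting every copy in few points, is that of Darji and Keleti \cite{dk}; see also the introduction of \cite{es}. We include a proof of the version we need.

\begin{proposition}
\label{cover}
The interval $(0,1)$ cannot be covered by fewer than $\mathfrak{c}$ sets of the form $v + \lambda K$ with $v,\lambda \in \mathbb{R}$.
\end{proposition}
\begin{proof}
For a positive integer $N$, let $E_N \subseteq \mathbb{R}^6$ be the image of the compact set $[-N,N]^2 \times K^6$ under the map
$$(v,\lambda,s_1,\ldots,s_6) \mapsto (v + \lambda s_1, \ldots, v + \lambda s_6).$$
This map is Lipschitz on its domain, which can be covered by $O(3^{2m}2^{6m})$ cubes of side $3^{-m}$. So the measure of $E_N$ is $O(3^{2m}2^{6m}3^{-6m}) = O((64/81)^m)$ as $m \to \infty$. Thus $E_N$ is compact and null, hence nowhere dense.

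Mycielski's theorem \cite[Theorem 19.1]{kechris} says that for every meager set $E \subseteq (0,1)^k$ there is a Cantor set $P \subseteq (0,1)$ such that $E$ contains no $k$-tuple of pairwise distinct points of $P$. Apply it to $E = (0,1)^6 \cap \bigcup_N E_N$. Then each set $v + \lambda K$ contains at most five of the $\mathfrak{c}$ points of $P$.
\end{proof}

\begin{theorem}
Let $A$ be a subset of a metrizable space $X$ with $|A| \leq \mathfrak{c}$. Then $|h[A]| = |A|$ for some continuous $h : X \to \mathbb{R}$.
\end{theorem}
\begin{proof}
This is clear for finite $A$, so let $A$ be infinite. By Proposition \ref{metric}, some countable family $\mathcal{U}$ distinguishes $A$. If $|u[A]| = \mathfrak{c}$ for some $u \in \mathcal{U}$, take $h = u$.

Otherwise run the recursion (\ref{rec}) with $Y = X$ and $Z = A$, requiring $|g_n[A]| < \mathfrak{c}$ in place of countability. At each step $|u_n[A] \times g_n[A]| < \mathfrak{c}$. Hence Proposition \ref{cover} provides $t_n \in (0,1)$ outside the sets (\ref{bad}), and $|g_{n+1}[A]| < \mathfrak{c}$. The rest of the proof of Lemma \ref{main} makes no use of cardinalities, so it gives a continuous $f : X \to \mathbb{C}$ that is one-to-one on $A$. Now $|A| \leq |(\mathrm{Re}\, f)[A]| \cdot |(\mathrm{Im}\, f)[A]|$. Since $A$ is infinite, one of $\mathrm{Re}\, f$ and $\mathrm{Im}\, f$ serves as $h$.
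\end{proof}

\end{document}
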